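\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Hamiltonian disjunction and symplectic barriers]
{Hamiltonian disjunction of thin sets and the dimension of symplectic barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
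Motivated by the question of how small a symplectically rigid set can be, we
prove an $h$-principle for disjunction. Let $A$ be a closed subset of a
symplectic $2n$-manifold whose $n$-dimensional Hausdorff measure vanishes or,
more generally, which is purely $n$-unrectifiable of locally finite measure.
If a compactly supported smooth isotopy moves $A$ off a closed set $K$, then
so does a Hamiltonian isotopy of arbitrarily small Hofer length.

It follows that removing $A$ affects neither the Gromov width nor the
non-squeezing theorem. If $A$ is compact, it has displacement energy zero and,
in $\R^{2n}$, can be moved into any ball. In particular the least Hausdorff
dimension of a symplectic barrier, of a non-squeezable compact set, and of a
compact set of positive displacement energy is exactly $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,\omega)$ is a symplectic manifold of dimension $2n$ without
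boundary. It need not be compact or connected.

\subsection{Barriers and small rigid sets}

Let $B^{2n}(a)$ be the open ball of capacity $a$ and put
$Z^{2n}(a)=B^2(a)\times\C^{n-1}$. The Gromov width $c_G(M)$ is the supremum of
those $a$ for which $B^{2n}(a)$ embeds symplectically in $M$. Gromov's
non-squeezing theorem \cite{Gr} says that $c_G(Z^{2n}(a))=a$.

A closed set $A\subset M$ is a \emph{barrier} if $c_G(M\setminus A)<c_G(M)$.
Biran \cite{Bi} discovered that sets of dimension $n$ can be barriers, an
example being $\R P^n\subset\C P^n$. There are also barriers made of symplectic
submanifolds of codimension two \cite{HHO}. Swoboda and Ziltener \cite{SZ}
constructed compact sets of Hausdorff dimension $n$ that admit no symplectic
embedding into $Z^{2n}(1)$. These examples raise the following problem.

\begin{ques}\label{ques:main}
Can a closed set of Hausdorff dimension less than $n$ be a barrier? If it is
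compact, can it be non-squeezable or non-displaceable?
\end{ques}

For isotropic submanifolds of dimension less than $n$, flexibility comes from
Gromov's $h$-principle \cite{EM}. See \cite{Us} for the Hofer geometry of other
submanifolds. For sets that are not smooth, the best results known to us are
the following.

Sackel, Song, Varolgunes and Zhu \cite{SSVZ} proved that if $A$ is closed and
$B^4(a)\setminus A$ embeds in $Z^4(b)$ with $b<a$, then the \emph{Minkowski}
dimension of $A$ is at least $2$. This value is attained \cite{SSVZ,OS}. Their
argument estimates volumes of neighborhoods of $A$. It gives no information on
Hausdorff dimension, since even a countable compact set can have full Minkowski
dimension.

Guggisberg and Ziltener \cite{GZ} proved that bounded, \emph{countably
$n$-rectifiable} subsets of $\R^{2n}$ of vanishing $n$-dimensional measure are
displaceable by $C^\infty$-small maps and arbitrarily squeezable. They
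suggested that closed, countably $(n-1)$-rectifiable subsets of the ball are
never barriers.

We answer Question \ref{ques:main} in all dimensions, with no regularity
assumption on the set.

\subsection{Thin sets}

Write $\HH^s$ for the $s$-dimensional Hausdorff measure of a Riemannian metric.

\begin{defn}
A closed subset $A$ of a $2n$-manifold is \emph{thin} if $\HH^n$ is locally
finite on $A$ and $A$ is purely $n$-unrectifiable. The latter means that
$\HH^n(A\cap S)=0$ for every $n$-dimensional $C^1$ submanifold $S$.
\end{defn}

Every closed set with $\HH^n(A)=0$ is thin. In particular this holds for every
closed set of Hausdorff dimension less than $n$. Thinness does not depend on
the metric. It is preserved by diffeomorphisms, by finite unions and by passage
to closed subsets. For $n=0$ the only thin set is the empty set.

\subsection{$\e$-shifting}

One step of our proof resembles the $\e$-shifting argument of Oh \cite[Section 7]{Oh},
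which is the Lagrangian form of an idea of Seyfaddini \cite{Se}; see also
\cite{BHS}. Oh shifts the zero section of a cotangent bundle by the
differential of a function $f$, and three features make the argument work.
The cost of the shift is measured by the oscillation of $f$ alone. The places
where the shift fails to separate are put in a region where nothing else
happens. Finally, the separation has a positive margin, so it survives small
perturbations.

In \cite{Oh} this mechanism bounds spectral invariants. Here we construct
isotopies. A disc of small area can be shifted a long way by a function of
small oscillation (Lemma \ref{lem:shift}). We reduce to this situation by
induction on $n$, each time applying a new Hamiltonian that does not see the
set over the discs already cleared. Each complex dimension of $M$ uses up one
real dimension of the set, which explains the threshold $n$.

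Shifts by differentials were used earlier by Viterbo \cite{Vi} to bound
displacement energy in $\R^{2n}$ in terms of volume. Our product Hamiltonians
$\chi(z)G(t,w)$ come from the lifting step of symplectic folding \cite{LM}.
The passage from boxes to manifolds follows the pattern of engulfing; compare
\cite{La}.

\subsection{Statement of main results}

For a compactly supported Hamiltonian $H=H(t,x)$, let $\phi_H$ be its time-one
map and put $\|H\|=\max|H|$. The Hofer length of its flow is at most $2\|H\|$.

\begin{thm}[Theorem \ref{thm:disj}]\label{thm:main}
Let $A\subset M$ be thin, $K\subset M$ closed and $U\subset M$ open. Suppose
there is a smooth isotopy $f_t$, compactly supported in $U$, with $f_0=id$ and
$f_1(A)\cap K=\emptyset$. Then for every $\e>0$ there is a Hamiltonian $H$,
compactly supported in $U$, such that
$$
\|H\|<\e,\qquad \phi_H(A)\cap K=\emptyset .
$$
\end{thm}

The three parts of Question \ref{ques:main} then reduce to differential
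topology.

\begin{thm}[Section \ref{subsec:barrier}]\label{thm:barrier}
If $A\subset M$ is thin, then $c_G(M\setminus A)=c_G(M)$. In particular, if $A$
is thin in $B^{2n}(a)$ and $B^{2n}(a)\setminus A$ embeds symplectically in
$Z^{2n}(b)$, then $a\le b$.
\end{thm}

\begin{thm}[Section \ref{subsec:squeeze}]\label{thm:squeeze}
A compact thin subset of $\R^{2n}$ can be moved into any nonempty open set by
a compactly supported Hamiltonian of arbitrarily small norm.
\end{thm}

\begin{thm}[Section \ref{subsec:displace}]\label{thm:displace}
Let $A,A'\subset M$ be thin, with $A$ compact. There are Hamiltonians $H$ of
arbitrarily small norm, supported in any given neighborhood of $A$, with
$\phi_H(A)\cap A'=\emptyset$. In particular $A$ has displacement energy zero.
\end{thm}

The dimension $n$ is optimal in all three theorems. The set
$\R P^n\subset\C P^n$ is a barrier \cite{Bi}. A product torus in $\R^{2n}$ has
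positive displacement energy \cite{Ch}, so it cannot be moved into arbitrarily
small balls. The theorems also say something at the critical dimension: a
barrier of finite $\HH^n$-measure must contain a rectifiable piece of positive
measure.

\bigskip
\centerline{\bf Notations and Conventions}
\smallskip

\begin{enumerate}
\item Hamiltonian vector fields are defined by $dH=\omega(X_H,\cdot)$.
\item The map $\phi_H\phi_G$ is generated by $H+G\circ(\phi_H^t)^{-1}$. This
Hamiltonian has norm at most $\|H\|+\|G\|$ and is supported in
$\supp H\cup\supp G$.
\item Points of $\C^n=\C^{n-1}\times\C$ are written $(w,z)$ with $z=x+iy$, and
$\pr(w,z)=w$. The standard form is $\omega_w+dx\wedge dy$.
\item $B_r\subset\C^{n-1}$ is the open ball of \emph{radius} $r$ about the
origin, and $\Pi_r=\{|w|\le r,\ |x|\le r,\ |y|\le r\}$.
\item For $A\subset\C^n$ we put $A_z=\{w\mid (w,z)\in A\}$.
\item A \emph{disc} is a smoothly embedded closed disc in $\C$, and cut-off
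functions take values in $[0,1]$.
\end{enumerate}

\section{Slices of thin sets}

We use three results from geometric measure theory. Let $E\subset\C^n$ be
compact, with $n\ge1$.

\begin{itemize}
\item[(E)] (Eilenberg's inequality \cite[2.10.25]{Fe}.) If $p:\C^n\to\R^j$ is
linear and $s\ge j$, then
$\int^*\HH^{s-j}(E\cap p^{-1}(v))\,dv\le C\,\HH^s(E)$, where $C=C(p,s)$.
\item[(BF)] (Besicovitch--Federer \cite[Theorem 18.1]{Ma}.) If $E$ is thin,
almost every real affine $n$-plane misses $E$.
\item[(H)] (Hovila \cite{Ho}.) If $\HH^n(E)<\infty$, then $E$ is thin if and
only if almost every affine Lagrangian plane misses $E$.
\end{itemize}

The last two are usually stated as the vanishing of the $\HH^n$-measure of the
orthogonal projection of $E$ to almost every $n$-dimensional, respectively
Lagrangian, subspace. The forms above follow by taking orthogonal complements.
They are needed only for thin sets of positive measure.

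\begin{lem}\label{lem:slice}
Let $A\subset\C^n$ be compact and thin, $n\geq 1$.
\begin{enumerate}
\item For almost every $z\in\C$, the set $A_z$ is thin in $\C^{n-1}$.
\item For almost every $u\in U(n)$ and almost every $c\in\R$, both
$$
\pr\big(u(A)\cap\{x=c\}\big)\quad\text{and}\quad \pr\big(u(A)\cap\{y=c\}\big)
$$
are thin in $\C^{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\HH^{n+1}(A)=0$, (E) gives $\HH^{n-1}(A_z)=0$ for almost every $z$.
This proves (1).

For (2), put $E_{u,c}=\pr(u(A)\cap\{x=c\})$. By (E), for each $u$ we have
$\HH^{n-1}(E_{u,c})<\infty$ for almost every $c$. Let $\LL_n$ be the manifold
of affine Lagrangian planes in $\C^n$, and consider
$$
\Phi:U(n)\times\R\times\LL_{n-1}\to\LL_n,\qquad
\Phi(u,c,\Lambda)=u^{-1}\big(\Lambda\times(c+i\R)\big).
$$
This is a submersion. Indeed $U(n)$ acts transitively on Lagrangian
directions, and varying $c$ and translating $\Lambda$ produces all parallel
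translates of a given plane.

The plane $\Lambda$ meets $E_{u,c}$ exactly when $\Phi(u,c,\Lambda)$ meets $A$.
By (H), the planes meeting $A$ form a closed null set, and its preimage under
$\Phi$ is null as well. By Fubini's theorem, for almost every $(u,c)$, almost
every $\Lambda$ misses $E_{u,c}$. If $n=1$ this says that $E_{u,c}$ is empty.
If $n\geq2$, then $E_{u,c}$ is thin by (H) in $\C^{n-1}$.

The statement for $\{y=c\}$ follows by composing $u$ with
$(w,z)\mapsto(w,iz)$.
\end{proof}

\section{Shifting by the differential of a function}

The next lemma provides the shift on which the induction rests.

\begin{lem}\label{lem:shift}
Let $Q\subset\C$ be open and connected, and let $T,T'\subset Q$ be disjoint
discs of the same area $a$. There is a Hamiltonian $F$, compactly supported in
$Q$, with $\phi_F(T)=T'$ and $\|F\|<2a$.
\end{lem}

\begin{proof}
Thicken $T$ and $T'$ slightly and join them by a narrow band. This gives a disc
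$\Delta\subset Q$ that contains both in its interior and has area
$\sigma\in(2a,3a)$. Since $a<\sigma/2$, the rectangle
$(0,\sigma)\times(0,\frac12)$ contains a disc $T_1$ of area $a$. By Moser's
argument, there are area-preserving coordinates identifying $\Int\Delta$ with
$(0,\sigma)\times(0,1)$ in which $T=T_1$ and $T'=T_1+\frac i2$.

The time-one map of $f(x)=-x/2$ is the shift $(x,y)\mapsto(x,y-f'(x))$, which
carries $T$ to $T'$. Let $F$ be the product of $f$ with a compactly supported
cut-off function equal to $1$ near the compact region swept out by $T$. Then
$\|F\|\le\sigma/2<2a$.
\end{proof}

We also record an elementary smooth fact.

\begin{lem}\label{lem:hole}
Let $U$ be diffeomorphic to $\R^{2m}$, let $A\subset U$ be thin, and let
$K\subset U$ be compact. Then some compactly supported smooth isotopy of $U$
moves $A$ off $K$.
\end{lem}

\begin{proof}
If $m=0$, then $A$ is empty. Otherwise $A$ is a proper closed subset, so we
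may identify $U$ with $\R^{2m}$ in such a way that $A$ misses the unit ball.
Take a compactly supported radial isotopy that expands the unit ball until it
contains $K$.
\end{proof}

\section{Clearing a Darboux box}\label{sec:box}

We prove Theorem \ref{thm:main} by induction on $n$. For $n=0$ there is
nothing to prove. In this section and the next, we fix $n\ge1$ and assume the
theorem in dimension $2n-2$. Together with Lemma \ref{lem:hole}, it gives the
following statement.

\begin{itemize}
\item[($*$)] If $E\subset\C^{n-1}$ is compact and thin, $0<r<r'$ and $\e>0$,
then there is a Hamiltonian $G$, compactly supported in $B_{r'}$, with
$\|G\|<\e$ and $\phi_G(E)\cap\overline B_r=\emptyset$.
\end{itemize}

For $n=1$ the set $E$ is empty, and we take $G=0$.

\begin{prop}\label{prop:box}
Let $\lambda>0$ and let $A\subset\Pi_{3\lambda}\cap\{y>0\}$ be compact and
thin. For every $\e>0$ there is a Hamiltonian $H$, compactly supported in
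$\Int\Pi_{3\lambda}\cap\{y>0\}$, such that
$$
\|H\|<5\e,\qquad \phi_H(A)\cap\Pi_\lambda=\emptyset .
$$
\end{prop}

The proof takes up the rest of the section. Since $\e$ is arbitrary, we may
rescale and assume $\lambda=1$. Choose $\delta\in(0,1)$ with
$A\subset\{y>\delta\}$, and put
$$
R=[-1,1]^2,\qquad Q=(-2,2)\times(\delta,2),\qquad
Q^+=[-\tfrac52,\tfrac52]\times[\tfrac\delta2,\tfrac52].
$$
Thus $\Pi_1=\overline B_1\times R$. We apply four Hamiltonians in succession,
all supported in $\Int\Pi_3\cap\{y>0\}$. The successive images of $A$, denoted
$A^1,\dots,A^4$, are compact thin subsets of $\Pi_3$.

\subsection{Clearing over discs of almost full area}

Call $z\in Q$ \emph{good} if $A_z$ is thin. By Lemma \ref{lem:slice}(1), almost
every $z$ is good. For a good $z$, ($*$) gives $G_z$ supported in $B_3$ with
$\|G_z\|<\e$ and $\phi_{G_z}(A_z)\cap\overline B_2=\emptyset$. Since $A$ is
compact, the same $G_z$ moves $A_{z'}$ off $\overline B_2$ for all $z'$ in a
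sufficiently small round disc centered at $z$.

Choose one such disc $D_1\subset Q\setminus R$, and set
$$
\alpha=\min\{\e,\tfrac12\area D_1\}.
$$
By Vitali's covering theorem there are further such discs
$D_2,\dots,D_N\subset Q$, with $D_1,\dots,D_N$ pairwise disjoint, for which
\begin{equation}\label{eq:area}
\area\Big(Q\setminus\bigcup_jD_j\Big)<\alpha .
\end{equation}

Let $G_j$ be the Hamiltonian attached to $D_j$. Take cut-off functions $\chi_j$
with pairwise disjoint compact supports in $Q$ and with $\chi_j=1$ near $D_j$.
Put
$$
H^1(t,w,z)=\sum_j\chi_j(z)\,G_j(t,w),\qquad A^1=\phi_{H^1}(A).
$$
The supports of the summands are disjoint, so $\|H^1\|<\e$. The flow preserves
$\C^{n-1}\times D_j$ and equals $\phi^t_{G_j}\times id$ there. It also
preserves $\C^{n-1}\times Q$ and is the identity outside this set. Hence
\begin{equation}\label{eq:discs}
A^1\cap(\overline B_2\times D_j)=\emptyset\quad(1\le j\le N),
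\qquad A^1\subset\{y>\delta\}.
\end{equation}

\subsection{General position}

Both conditions in \eqref{eq:discs} persist under $C^0$-small perturbations.
Choose $u\in U(n)$ very close to the identity such that Lemma
\ref{lem:slice}(2) holds for $A^1$ and $u$. Take the small quadratic
Hamiltonian generating $u$, and multiply it by a fixed cut-off function that is
supported in $\Int\Pi_3\cap\{y>0\}$ and equals $1$ near
$\overline B_2\times Q^+$. Call the result $H^2$, and put
$A^2=\phi_{H^2}(A^1)$. If $u$ is close enough to the identity, then
$\|H^2\|<\e$, the set $A^2$ still satisfies \eqref{eq:discs}, and
$$
A^2\cap(\overline B_2\times Q^+)=u(A^1)\cap(\overline B_2\times Q^+).
$$
Consequently $\pr(A^2\cap(\overline B_2\times(\ell\cap Q^+)))$ is thin for
almost every vertical line $\ell$ and almost every horizontal line $\ell$. Call
such lines \emph{good}.

Move the left, right and top sides of $Q$ slightly outwards onto good lines,
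keeping the bottom side on $\{y=\delta\}$. We obtain an open rectangle $Q'$
with $Q\subset Q'$ and $\overline{Q'}\subset Q^+$, for which \eqref{eq:area}
still holds. For each $j$, choose a good vertical line $\ell_j$ meeting $D_j$.
Define
$$
\Gamma=\partial Q'\cup\bigcup_j(\ell_j\cap Q'),\qquad
C=\Gamma\cup\bigcup_jD_j .
$$
The set $C$ is compact and connected. No point of $A^2$ lies over the bottom
side of $Q'$. Therefore
$$
E=\pr\big(A^2\cap(\overline B_2\times\Gamma)\big)
$$
is a closed subset of a finite union of thin sets, and so is thin.

\subsection{Clearing over the connecting graph}

Fix a cut-off function $\chi(z)$ that is compactly supported in
$(-3,3)\times(0,3)$ and equals $1$ near $Q^+$. By ($*$) there is a Hamiltonian
$G$, supported in $B_2$, with
\begin{equation}\label{eq:small}
\phi_G(E)\cap\overline B_1=\emptyset,\qquad \|G\|<\e,\qquad
\|G\|\cdot\max|\nabla\chi|<\delta/2 .
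\end{equation}
Put $H^3=\chi(z)G(t,w)$ and $A^3=\phi_{H^3}(A^2)$. The flow preserves
$\C^{n-1}\times Q^+$ and equals $\phi_G^t\times id$ there.

Over $\Gamma$, the set $A^3$ misses $\overline B_1$ by the choice of $G$. Over
$D_j$, the set $A^2$ misses the support of $G$ by \eqref{eq:discs}, so nothing
changes there. Thus
\begin{equation}\label{eq:C}
A^3\cap(\overline B_1\times C)=\emptyset .
\end{equation}

The $z$-component of $X_{H^3}$ has length $|G|\,|\nabla\chi|<\delta/2$. It
follows that $A^3\subset\{y>\delta/2\}$. Over $Q^+$ the coordinate $z$ does not
move, so there $A^3$ remains in $\{y>\delta\}$. Since
$R\setminus Q'\subset\{|x|\le1,\ y\le\delta\}$, we conclude that
\begin{equation}\label{eq:strip}
A^3\cap\big(\C^{n-1}\times(R\setminus Q')\big)=\emptyset .
\end{equation}

\subsection{Shifting away the remainder}

Consider the compact set
$$
T_0=\{z\in\overline{Q'}\mid (w,z)\in A^3\text{ for some }w\in\overline B_1\}.
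$$
By \eqref{eq:C}, it lies in $Q'\setminus C$, which has area less than $\alpha$.
If $T_0$ is empty, we are done by \eqref{eq:strip}.

Otherwise, note that every component of $Q'\setminus C$ is simply connected,
because $C$ is connected and contains $\partial Q'$. Each component is
therefore exhausted by discs, and $T_0$ meets only finitely many components.
Hence $T_0$ is covered by finitely many disjoint discs in $Q'\setminus C$, of
total area less than $\alpha$. Joining them by sufficiently narrow bands in
$Q'\setminus D_1$, we get a single disc $T$ with
$$
T_0\subset T\subset Q'\setminus D_1,\qquad \area T<\alpha .
$$

Choose a disc $T'\subset D_1$ of the same area as $T$. Lemma \ref{lem:shift}
gives $F$, supported in $Q'$, with $\phi_F(T)=T'$ and $\|F\|<2\e$. Let
$\rho(w)$ be a cut-off function supported in $B_2$ and equal to $1$ near
$\overline B_1$. Put $H^4=\rho(w)F(z)$ and $A^4=\phi_{H^4}(A^3)$.

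This flow preserves $\overline B_1\times\C$ and equals $id\times\phi_F^t$ there.
Hence
$$
A^4\cap(\overline B_1\times Q')\subset\overline B_1\times D_1 ,
$$
and $D_1\cap R=\emptyset$. The flow is the identity over $R\setminus Q'$, where
\eqref{eq:strip} applies. Therefore $A^4\cap\Pi_1=\emptyset$.

The four norms add up to less than $5\e$. This proves Proposition
\ref{prop:box}. \qed

\begin{rem}
The smallness of the norm in Theorem \ref{thm:main} is needed for the induction
itself. The last inequality in \eqref{eq:small} is what keeps the set from
being dragged back into the strip $\{0<y\le\delta/2\}$.
\end{rem}

\section{The disjunction theorem}

\subsection{Boxes adapted to a function}

Let $h:M\to\R$ be smooth. A \emph{box adapted to $h$} is a symplectic embedding
$\Psi$ of a neighborhood of some $\Pi_{3\lambda}$ into $M$ with $h\circ\Psi=y$.
Its \emph{core} is the open set $\Psi(\Int\Pi_\lambda)$. A function with
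nonzero differential at a point can be completed to Darboux coordinates there.
Hence every regular point of $h$ on $\{h=0\}$ lies in the core of an adapted
box.

\begin{lem}\label{lem:adapted}
Let $P$ be a compact subset of the core of a box adapted to $h$. If $h'$ is
sufficiently $C^\infty$-close to $h$ near that box, then $P$ lies in the core
of a box adapted to $h'$.
\end{lem}

\begin{proof}
Work in the coordinates of the given box, so that $h=y$ and $X_h=\partial_x$.
Solve $h'(w,0,s(w,y))=y$ for $s$ by the implicit function theorem, and put
$$
\Psi'(w,x,y)=\phi_{h'}^{\,x}\big(w,0,s(w,y)\big).
$$
On a fixed neighborhood of $\Pi_{3\lambda}$, this map is $C^\infty$-close to
the identity. So it is an embedding, and $P\subset\Psi'(\Int\Pi_\lambda)$.

By construction $h'\circ\Psi'=y$ and $\Psi'_*\partial_x=X_{h'}$. Thus the
closed form $\Psi'^*\omega$ contracts with $\partial_x$ to give $dy$. In
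particular it is invariant under $\partial_x$. Its restriction to $\{x=0\}$ is
$\omega_w$. It therefore equals $\omega_w+dx\wedge dy$.
\end{proof}

\subsection{Moving a hypersurface}

We now complete the induction.

\begin{thm}\label{thm:disj}
Theorem \ref{thm:main} holds in dimension $2n$.
\end{thm}

\begin{proof}
The isotopy is the identity outside $U$, so $A\cap K\subset U$. We may
therefore replace $M$ by $U$.

The closed sets $K$ and $f_1(A)$ are disjoint. Choose a smooth function $h$
that is negative on $K$, positive on $f_1(A)$, and has $0$ as a regular value.
Put
$$
h_t=h\circ f_t,\qquad K_t=\{h_t\le0\}.
$$
Then $A\cap K_1=\emptyset$ and $K\subset K_0$. Each $h_t$ has $0$ as a regular
value, and all the $h_t$ agree outside a compact set $S$.

For closed sets $L$ and $L'$, write $L\rightsquigarrow L'$ if every thin set
disjoint from $L$ can be moved off $L'$ by compactly supported Hamiltonians of
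arbitrarily small norm. This relation is transitive, and we have to show that
$K_1\rightsquigarrow K_0$. By compactness of $[0,1]$, it suffices to prove that
each $t_0\in[0,1]$ has a neighborhood in which $K_s\rightsquigarrow K_t$ for
all $s$ and $t$.

Cover the compact set $\Sigma=S\cap\{h_{t_0}=0\}$ by the cores of finitely many
boxes adapted to $h_{t_0}$. Choose smooth functions $\rho_1,\dots,\rho_m\ge0$,
each compactly supported in one of these cores. We require $\sum\rho_k\le1$
everywhere and $\sum\rho_k=1$ on an open neighborhood $W$ of $\Sigma$. For $s$
and $t$ near $t_0$, define
$$
g_k=h_s+(\rho_1+\dots+\rho_k)(h_t-h_s),\qquad L_k=\{g_k\le0\}
\qquad(0\le k\le m).
$$
As $s,t\to t_0$, all the $g_k$ converge to $h_{t_0}$ in $C^\infty$.

Clearly $L_0=K_s$. We have $g_m=h_t$ on $W$ and outside $S$. On the compact set
$S\setminus W$ the function $h_{t_0}$ does not vanish, so $g_m$ and $h_t$ have
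the same sign there when $s,t$ are close to $t_0$. Thus $L_m=K_t$. By Lemma
\ref{lem:adapted}, we may also assume that for each $k$ the set $\supp\rho_k$
lies in the core of a box adapted to $g_{k-1}$. The neighborhood of $t_0$
required so far does not depend on any thin set.

It remains to show that $L_{k-1}\rightsquigarrow L_k$. Let $A'$ be a thin set
disjoint from $L_{k-1}$. In the coordinates of the box just chosen, $L_{k-1}$
is $\{y\le0\}$. So Proposition \ref{prop:box} applies to
$A'\cap\Pi_{3\lambda}$. It gives a Hamiltonian $H$ of arbitrarily small norm,
supported in the box and away from $L_{k-1}$, such that $\phi_H(A')$ misses the
core. Thus $\phi_H(A')$ is disjoint from $L_{k-1}\cup\supp\rho_k$. This set
contains $L_k$, because $g_k=g_{k-1}$ outside $\supp\rho_k$.
\end{proof}

\section{Barriers, squeezing and displacement}

\subsection{Thin sets are not barriers}\label{subsec:barrier}

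\begin{cor}\label{cor:ball}
Let $A\subset M$ be thin, and let $U\subset M$ be an open set diffeomorphic to
$\R^{2n}$. Every compact set $K\subset U$ can be moved into $U\setminus A$ by a
Hamiltonian of arbitrarily small norm, compactly supported in $U$.
\end{cor}

\begin{proof}
Lemma \ref{lem:hole} and Theorem \ref{thm:main} give $H$ with
$\phi_H(A)\cap K=\emptyset$. Apply the inverse of $\phi_H$ to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Let $U\subset M$ be the image of a symplectic embedding of $B^{2n}(a)$. For
$a'<a$, apply Corollary \ref{cor:ball} to the image of the closure of
$B^{2n}(a')$. It shows that $B^{2n}(a')$ embeds in $M\setminus A$. Letting
$a'\to a$ gives $c_G(M\setminus A)=c_G(M)$. The second assertion follows from
the case $M=B^{2n}(a)$ and Gromov's theorem.
\end{proof}

The corollary applies equally to ellipsoids and polydiscs, and to several
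disjoint domains at once. Hence removing a thin set does not change the ball
packing numbers of $M$. Likewise, if $U\subset\R^{2n}$ is a bounded convex open
set and $A$ is thin in $U$, then $c(U\setminus A)=c(U)$ for every symplectic
capacity $c$. To see this, assume $0\in U$ and take $K=\mu\overline U$ with
$\mu\to1^-$.

\subsection{Squeezing}\label{subsec:squeeze}

\begin{proof}[Proof of Theorem \ref{thm:squeeze}]
Let $V\subset\R^{2n}$ be open and nonempty. A radial contraction towards a
point of $V$, cut off far away, moves the compact set $A$ into $V$. Apply
Theorem \ref{thm:main} with $K=\R^{2n}\setminus V$.
\end{proof}

\subsection{Displacement}\label{subsec:displace}

Two thin sets need not be transverse in any usual sense, so we first separate
them smoothly by means of a pair of dual skeleta.

\begin{lem}\label{lem:sep}
Let $O\subset\R^{2n}$ be open, and let $A,A'$ be thin in $O$, with $A$ compact.
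Then $A$ can be moved off $A'$ by an arbitrarily $C^0$-small smooth isotopy
compactly supported in $O$.
\end{lem}

\begin{proof}
Let $P\subset O$ be a compact neighborhood of $A$, and let $\sigma>0$ be small.
In orthonormal affine coordinates $(x_1,\dots,x_{2n})$, define
\begin{align*}
Z&=\{\text{at least $n+1$ coordinates lie in }\sigma\Z\},\\
Z^*&=\{\text{at least $n$ coordinates lie in }\sigma(\tfrac12+\Z)\}.
\end{align*}
Both sets are closed and are contained in countable unions of affine
$n$-planes. By (BF), for almost every choice of coordinates we have
$A\cap Z^*=\emptyset$ and $A'\cap P\cap Z=\emptyset$.

Let $\theta^s$ be the flow of $-\sum_j\sin(2\pi x_j/\sigma)\,\partial_{x_j}$.
Each trajectory stays in a cube of side $\sigma/2$, so $\theta^s(A)\subset\Int P$
if $\sigma$ is small. At a point outside $Z^*$, at least $n+1$ coordinates
avoid $\sigma(\frac12+\Z)$. Under the flow these coordinates converge to
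$\sigma\Z$, locally uniformly in the point. Hence $\theta^s(A)$ approaches $Z$
uniformly, and it misses $A'$ for large $s$.

Multiply the vector field by a cut-off function equal to $1$ on $P$ and
compactly supported in $O$. The resulting flow agrees with $\theta^s$ on $A$
and moves no point farther than $\sigma\sqrt{2n}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:displace}]
Let $U$ be an open neighborhood of $A$. Write $A=A_1\cup\dots\cup A_k$, where
each $A_j$ is compact and lies in a chart contained in $U$. Apply Lemma
\ref{lem:sep} successively to move the current image of $A_j$ off $A'$. Take
each isotopy so small that the earlier pieces stay off $A'$ and the later
pieces stay in their charts. The composite is a smooth isotopy, compactly
supported in $U$, that moves $A$ off $A'$. Now apply Theorem \ref{thm:main}
with $K=A'$.
\end{proof}

Our argument is qualitative. It shows that a set whose removal permits
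squeezing has positive $\HH^n$-measure, but it gives no numerical lower bound.
In dimension four, \cite{SSVZ} gives such a bound for the Minkowski content.

\begin{ques}
Given $b<a$, is there a constant $c=c(n,a,b)>0$ such that $\HH^n(A)\ge c$
whenever $A$ is closed in $B^{2n}(a)$ and $B^{2n}(a)\setminus A$ embeds
symplectically in $Z^{2n}(b)$?
\end{ques}

\end{document}
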